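\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\conf}{\mathrm{Conf}}
\newcommand{\csc}{}
\renewcommand{\csc}{\conf^b_d(\mathcal{A}_{\mathrm{sc}})}
\newcommand{\cad}{\conf^b_d(\mathcal{A}_{\mathrm{ad}})}
\newcommand{\up}{\mathrm{up}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\def\C{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\def\G{\mathsf{G}}
\def\T{\mathsf{T}}
\def\U{\mathsf{U}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\s}{\mathbf{s}}

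\title[Cluster Structures on Double Bott-Samelson Cells: a Short Proof]{A Short Proof of the Cluster Structure Theorem\\ for Double Bott-Samelson Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shen and Weng showed that the decorated double Bott-Samelson cells of a symmetrizable Kac-Peterson group are smooth and affine. Their coordinate rings are an upper cluster algebra in the simply connected case and a cluster Poisson algebra in the adjoint case, and the two cells form a cluster ensemble. We give a short proof that treats all triangulations at once. It rests on one identity, obtained by reducing a $2\times2$ determinant modulo a cluster variable.

We also prove that a braid move of length $m$ is a composition of $\binom{m-1}{2}$ mutations. The argument is the same for all $m$ and uses neither folding nor machine computation.
\end{abstract}

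\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Cluster Structure Theorem}

The varieties of Bott and Samelson \cite{BS} parametrize chains of flags in which neighbors differ by a simple reflection. A double Bruhat cell of Fomin and Zelevinsky \cite{FZ99} can be described by two such chains, labeled by reduced words, whose ends are in general position. Berenstein, Fomin, and Zelevinsky \cite{BFZ} identified its coordinate ring with an upper cluster algebra. Fock and Goncharov \cite{FG06} constructed the Poisson counterpart, and Williams \cite{Wi} extended both to Kac-Moody groups.

Shen and Weng \cite{SW} replaced the reduced words by arbitrary positive braids $b$ and $d$. They obtained two varieties $\csc$ and $\cad$ with a projection $\pi$ from the first to the second, and they attached a seed to each triangulation of a trapezoid labeled by words of $b$ and $d$. The purpose of this paper is to give a short proof of their main theorem \cite[Theorem 1.1]{SW}.

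\begin{thm}[Proposition \ref{coordinates}, Theorems \ref{thm A} and \ref{thm X}]\label{main}
Fix a symmetrizable generalized Cartan matrix, positive braids $b$ and $d$, and any triangulation, with seed $\s$.
\begin{enumerate}
\item The varieties $\csc$ and $\cad$ are smooth and affine.
\item The ring $\mathcal{O}(\csc)$ is the upper cluster algebra $\up(\mathscr{A}_\s)$.
\item The ring $\mathcal{O}(\cad)$ is the cluster Poisson algebra $\up(\mathscr{X}_\s)$.
\item The two form a cluster ensemble: in every seed mutation equivalent to $\s$ one has
$\pi^*X_c=\prod_aA_a^{\epsilon_{ca}+\nu_{ca}}$,
where $\nu$ is a fixed matrix supported on pairs of frozen vertices.
\end{enumerate}
\end{thm}

Our proof never compares two triangulations. That comparison is what makes the cluster structure canonical, and we give a separate proof of it.

\begin{thm}[Theorem \ref{independence}]\label{main2}
The seeds of any two triangulations for $(b,d)$ are mutation equivalent. If the Cartan matrix is singular, we assume here that it has been extended by non-positive entries; for other extensions the statement holds up to rescaling by frozen variables.
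\end{thm}

\subsection{The Method}

The cell $\csc$ is open in the product of a torus and an affine space with coordinates $z_1,\dots,z_N$. Each cluster variable $A_l$ with $l>0$ is linear in its last coordinate $z_l$, and the leading coefficient is the preceding variable $A_c$ on the same level. When $A_c$ is unfrozen, its exchange binomial is a monomial multiple of $A_l+M_c$, where $M_c$ is a Laurent monomial in earlier variables other than $A_c$. We prove that
\begin{equation}\label{intro}
A_l+M_c=A_c\,(z_l+q),
\end{equation}
where $q$ involves only earlier coordinates and has no $A_c$ in its denominator. The reason is that $A_c$ is the corner entry of a $2\times 2$ matrix whose determinant is a monomial in other cluster variables. Modulo $A_c$, each off-diagonal entry therefore determines the other, and every triangle along the way leaves one of the two unchanged.

Identity \eqref{intro} then does all the work. It shows that the cluster variables are pairwise coprime, and it lets us trade the coordinate $z_l$ for the mutated variable $A_c'$. Part (2) follows from unique factorization in a polynomial ring.

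We take the definitions of \cite{SW}, but none of its results. The outside facts we use are listed in the appendix. They are textbook facts on Kac-Peterson groups and on mutations, together with the general theorem on upper bounds \cite[Corollary 1.9]{BFZ}, which \cite{SW} uses as well.

\subsection{Earlier Work and a Further Question}

\mbox{}\smallskip

\noindent\textbf{Geometric Proofs.} The proof in \cite[Section 3.4]{SW} follows \cite{Ze,BFZ}. It first shows that every initial unfrozen variable is irreducible, using strata of codimension one and an induction on fiber products. For a special triangulation it then distinguishes three kinds of closed strings, introduces auxiliary flags, and rebuilds a configuration from each point of each adjacent torus. None of these steps is needed here.

The later results on braid varieties \cite{CGGLSS,GLSB} cover more varieties, but only in finite type. They use weaves or Deodhar geometry, invariance under braid moves, and folding. The Kac-Moody results of Bao and Ye \cite{BY} take \cite{Wi,SW} as input.

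\smallskip
\noindent\textbf{Poisson CGL Extensions.} The closest work is the theory of Goodearl and Yakimov \cite{GY}, connected with Bott-Samelson cells by Elek and Lu \cite{EL} and developed further by Liu, Lu, and Mi \cite{LLM}. There the cluster variables satisfy the same triangular recursion, and \cite{LLM} obtains a relation of the shape \eqref{intro} and deduces an upper cluster structure from it. The relation and the primality of the variables both come from the structure theory of a Poisson bracket. We derive the relation from one determinant, and we observe that it implies coprimality by itself, so that neither a bracket nor primality is needed.

\smallskip
\noindent\textbf{Braid Moves.} The moves of length $4$ and $6$ have been treated by explicit computation or by folding \cite{FG06,SW,GLSB,JO}. We are not aware of an earlier argument like that of Proposition \ref{braid}, which reduces all braid moves to flips and reflections.

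\smallskip
\noindent\textbf{Borrowed Ideas.} The coordinates $z_k$ are standard. Lemma \ref{block}(3) is the basic case of \cite[Theorem 1.17]{FZ99}, whose use for exchange relations goes back to \cite{Ze}. The end of the proof of Theorem \ref{thm A} is a form of the ``starfish'' argument \cite{BFZ,FP}. The matrix $\nu$ is due to Williams \cite{Wi}, and the passage to the adjoint cell follows the plan of \cite{SW}. In Section \ref{moves}, Lemma \ref{loops} is an argument of \cite[Section 2.2]{SW} written in coordinates. The mutation sequence of Lemma \ref{rotation} is that of \cite[Section 4.1]{SW}, see also \cite{GLS}. Similar seeds are quasi-isomorphic seeds in the sense of Fraser \cite{Fr}, and we track exchange matrices by a $2$-form as in \cite{GLSB}.

\begin{prob}
On a general braid variety the analogous minors can have common factors. Is there a version of \eqref{intro} for their irreducible factors that gives an equally direct proof?
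\end{prob}

\section{Double Bott-Samelson Cells}

\subsection{Notation and a \texorpdfstring{$2\times2$}{2 by 2} Block}

We work over $\mathbb{C}$. The groups $\G=\G_{\mathrm{sc}}\supset\B_\pm=\T\U_\pm$ and $\G_{\mathrm{ad}}=\G/\Z$, and the $\tilde r\times\tilde r$ extension $\C$ of the $r\times r$ Cartan matrix, are recalled in Appendix \ref{app groups}. For $i\leq r$ let $\varphi_i:\SL_2\to\G$ be the root embedding, and put
\[
e_i(q)=\varphi_i\begin{pmatrix}1&q\\0&1\end{pmatrix},\quad
e_{-i}(q)=\varphi_i\begin{pmatrix}1&0\\q&1\end{pmatrix},\quad
\beta_i(z)=\varphi_i\begin{pmatrix}z&-1\\1&0\end{pmatrix},\quad
\overline s_i=\beta_i(0).
\]
Thus $\beta_i(z)=e_i(z)\overline s_i=\overline s_ie_{-i}(-z)$.

For $i\leq\tilde r$ let $V$ be the irreducible module of highest weight $\omega_i$, with highest weight vector $v$. Let $\Delta_i(g)$ be the coefficient of $v$ in $gv$. If $i\leq r$, the weight spaces of $\omega_i$ and $\omega_i-\alpha_i$ span a plane $V'$ with basis $v,\overline s_iv$. Let $V''$ be the sum of the other weight spaces, and let $\Phi_i(g)$ be the $V'\to V'$ block of $g$. Its upper left entry is $\Delta_i(g)$.

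\begin{lem}\label{block}
\begin{enumerate}
\item Multiplying $g$ on either side by $\beta_i(z)$ multiplies $\Phi_i(g)$ on the same side by $\left(\begin{smallmatrix}z&-1\\1&0\end{smallmatrix}\right)$.
\item For $j\neq i$, multiplication by $\beta_j(z)$ does not change $\Delta_i(g)$. Left multiplication preserves the first row of $\Phi_i(g)$, and right multiplication preserves its first column.
\item If $g\in\U_-h\U_+$ with $h\in\T$, then $\det\Phi_i(g)=h^{2\omega_i-\alpha_i}=\prod_{j\neq i}\Delta_j(g)^{-\C_{ji}}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\Phi_i(gg')=\Phi_i(g)\Phi_i(g')$ whenever $g$ preserves $V''$ or $g'$ preserves $V'$. The group $\varphi_i(\SL_2)$ preserves both and acts on $V'$ in the standard way, which gives (1). The group $\U_-$ preserves $V''$, the group $\U_+$ preserves $V'$, and both have unitriangular blocks, which gives (3). Finally, $\varphi_j(\SL_2)$ fixes $v$ and preserves the sum of the lower weight spaces, which gives (2).
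\end{proof}

\subsection{Coordinates and Affineness}

\emph{Flags} are cosets $y\B_+$ or $\B_-x$, and \emph{decorated flags} are cosets $y\U_+$ or $\U_-x$. An element $g\in\G$ acts by $y\mapsto gy$ and $x\mapsto xg^{-1}$, and we also write $\B_-x$ as $x^{-1}\B_-$.

The flags $\B_-x$ and $y\B_+$ are \emph{opposite} if $xy\in\U_-\T\U_+$. We write $y\B_\pm\xrightarrow{s_i}y'\B_\pm$ if $y^{-1}y'\in\B_\pm s_i\B_\pm$. Decorations $y\U_+\to y'\U_+$, respectively $\U_-x\to\U_-x'$, of such a pair are \emph{compatible} if $y^{-1}y'\in\U_+\overline s_i\U_+$, respectively $x'x^{-1}\in\U_-\overline s_i\U_-$. A decoration of either flag determines a unique compatible decoration of the other.

\begin{defn}[\cite{SW}]
Choose words for $b$ and $d$, of lengths $p$ and $n$. The cell $\csc$ is the space of $\G$-orbits of diagrams
\[
\xymatrix@R=14pt{\A^0\ar[r]\ar@{-}[d]&\B^1\ar[r]&\cdots\ar[r]&\B^{p-1}\ar[r]&\B^p\ar@{-}[d]\\
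\B_0\ar[r]&\B_1\ar[r]&\cdots\ar[r]&\B_{n-1}\ar[r]&\A_n}
\]
Here the top row is a chain in $\G/\B_+$ labeled by the word of $b$, and the bottom row is a chain in $\B_-\backslash\G$ labeled by the word of $d$. The flags $\A^0$ and $\A_n$ are decorated, and vertical edges join opposite flags. The same definition for $\G_{\mathrm{ad}}$ gives $\cad$.
\end{defn}

Different words give canonically isomorphic spaces; see Lemma \ref{loops}.

A \emph{triangulation} consists of the two words and a subdivision of this trapezoid into $N=p+n$ triangles by diagonals from top to bottom. Number the triangles $1,\dots,N$ and the diagonals $0,\dots,N$ from left to right, counting the two sides as diagonals. If the horizontal edge of triangle $k$ is labeled by $s_{i_k}$, we call $i_k$ its \emph{level}. Its \emph{sign} $\sigma_k$ is $1$ if that edge is at the bottom and $-1$ if it is at the top.

For $(t,z)\in\T\times\mathbb{A}^N$ put $(x_0,y_0)=(t,1)$ and
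\[
(x_k,y_k)=\begin{cases}(\beta_{i_k}(z_k)\,x_{k-1},\ y_{k-1})&\text{if }\sigma_k=1,\\ (x_{k-1},\ y_{k-1}\,\beta_{i_k}(z_k))&\text{if }\sigma_k=-1,\end{cases}
\qquad g_k=x_ky_k.
\]
So $g_k$ is $g_{k-1}$ multiplied by $\beta_{i_k}(z_k)$, on the left if $\sigma_k=1$ and on the right if $\sigma_k=-1$.

\begin{prop}\label{coordinates}
Placing $(\U_-x_k,y_k\U_+)$ at the ends of diagonal $k$ identifies $\csc$ with the open set $\prod_j\Delta_j(g_N)\neq0$ in $\T\times\mathbb{A}^N$. The cell $\cad$ is its quotient by the free action of the finite group $\Z$ on $t$. In particular, both are smooth and affine.
\end{prop}

\begin{proof}
Extend the two decorations compatibly along the rows. By (K1), each orbit has exactly one representative whose left side is $(\U_-t,\U_+)$ for some $t\in\T$. By (K2), each further flag is given by one free parameter $z_k$ as above. By (K1) again, the two flags on the right side are opposite exactly when all $\Delta_j(g_N)$ are nonzero. For $\G_{\mathrm{ad}}$ the same parametrization holds with $t\in\T/\Z$.
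\end{proof}

\section{Cluster Structures}

Throughout this section the triangulation is fixed and arbitrary.

\subsection{Strings and Seeds}

Draw $\tilde r$ horizontal lines, the levels, across the trapezoid, and put a \emph{node} $k$ on level $i_k$ inside triangle $k$. The pieces into which the nodes divide the lines are the \emph{strings}. A string is \emph{closed} if both of its ends are nodes, and \emph{open} otherwise. We label by $k$ the string that starts at node $k$, and by $-j$ the leftmost string of level $j$. We write $k^-$ for the string that ends at node $k$, so $k^-<k$.

For a string $a$ of level $j$, put $A_a=\Delta_j(g_m)$, where $m$ is any diagonal that meets $a$. By Lemma \ref{block}(2) the choice of $m$ does not matter. Let
\[
S_k=\mathbb{C}[\T][z_1,\dots,z_k],\qquad S=S_N.
\]
Then $A_{-j}=t^{\omega_j}$, and Lemma \ref{block}(1) gives
\begin{equation}\label{triangular}
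A_k\in z_kA_{k^-}+S_{k-1}\qquad(1\leq k\leq N).
\end{equation}
By induction on $k$, all $A_a$ are nonzero and all $z_k$ are Laurent polynomials in them. Hence
\[
L:=S[A_a^{-1}:\text{all }a]=\mathbb{C}[A_a^{\pm1}:\text{all }a].
\]
There are $\tilde r+N$ strings, so the $A_a$ are algebraically independent. Where they are all nonzero, the torus factors $h_k=[g_k]_0$ are defined, and
\[
h_k=h_{k-1}\,\rho_k^{\alpha_{i_k}^\vee},\qquad\text{where }\rho_k=A_k/A_{k^-}.
\]

\begin{defn}[\cite{FG06,SW}]
The seed $\s$ has the strings as vertices and the $A_a$ as variables. The open strings are frozen, and a string of level $j$ has multiplier $\D_j$. The exchange matrix is a sum over nodes. A node $k$ of level $i$ contributes
\[
\epsilon_{k,k^-}=-\epsilon_{k^-,k}=\sigma_k,\qquad
\epsilon_{k,a}=-\epsilon_{k^-,a}=\tfrac12\sigma_k\C_{ji},\qquad
\epsilon_{a,k^-}=-\epsilon_{a,k}=\tfrac12\sigma_k\C_{ij},
\]
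where $a$ runs over the strings of levels $j\neq i$ that cross triangle $k$.
\end{defn}

We use the following notation for the rest of the section. Let $c$ be a string of level $i$, with left node $k$ and right node $l$. We set $k=0$ or $l=N+1$ if the node is absent, so that $c$ meets the diagonals $k,\dots,l-1$. Put $P_m=h_m^{2\omega_i-\alpha_i}$ and $Y_c=Y^{\mathrm L}Y^{\mathrm M}Y^{\mathrm R}$, where
\[
Y^{\mathrm L}=\begin{cases}A_{k^-}/P_k&\sigma_k=1,\\ 1/A_{k^-}&\sigma_k=-1,\\ 1/A_c&k=0,\end{cases}
\qquad
Y^{\mathrm M}=\prod_{\substack{k<m<l\\ \sigma_m=-1}}\frac{P_{m-1}}{P_m},
\qquad
Y^{\mathrm R}=\begin{cases}P_{l-1}/A_l&\sigma_l=1,\\ A_l&\sigma_l=-1,\\ P_N/A_c&l=N+1.\end{cases}
\]

\begin{lem}\label{rows}
We have $Y_c=\prod_aA_a^{\epsilon_{ca}+\nu_{ca}}$, where $\nu_{ca}=0$ unless both $c$ and $a$ are open.
\end{lem}

\begin{proof}
Summing the contributions of the nodes $k,\dots,l$ gives the formal identity
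\[
\prod_aA_a^{\epsilon_{ca}}=\bigl(A_{k^-}P_k^{-1/2}\bigr)^{\sigma_k}\cdot\prod_{k<m<l}(P_m/P_{m-1})^{\sigma_m/2}\cdot\bigl(P_{l-1}^{1/2}/A_l\bigr)^{\sigma_l},
\]
where the factor of an absent node is omitted. Multiply it, factor by factor, by
\[
1=P_k^{-1/2}\cdot\prod_{k<m<l}(P_{m-1}/P_m)^{1/2}\cdot P_{l-1}^{1/2}.
\]
For closed $c$ the result is $Y_c$. Otherwise we must further multiply by $h_0^{-\alpha_i/2}$ if $k=0$, and by $h_N^{-\alpha_i/2}$ if $l=N+1$. These are monomials in frozen variables, and they define $\nu$.
\end{proof}

\subsection{Cluster Poisson Coordinates}

Consider the open subset of $\cad$ on which every diagonal joins opposite flags, and normalize $\A^0=\U_+$ and $\B_0=\B_-$. By (K2), the flags at distance $s_i$ from $\B_\pm$ and opposite to $\B_\mp$ are the $e_{\mp i}(q)\B_\pm$ with $q\neq0$. So there are unique $q_m\in\mathbb{C}^\times$ and $\tau\in\T/\Z$ such that diagonal $m$ joins $f_m\B_-$ to $f_m\B_+$ and $\A_n=\U_-\tau^{-1}f_N^{-1}$, where
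\[
f_m=e_{\sigma_1i_1}(q_1)\cdots e_{\sigma_mi_m}(q_m).
\]
These parameters identify the open subset with a torus. The \emph{cluster Poisson coordinates} of \cite{FG06,SW} are
\[
X_c=q_k^{-\sigma_k}\,q_l^{\sigma_l},
\]
where the first factor means $1$ if $k=0$, and the second means $\tau^{\alpha_i}$ if $l=N+1$. Partial products along the levels recover all $q_m$ and $\tau^{\alpha_i}$. Hence the $X_c$ are coordinates on this torus.

\begin{prop}\label{ensemble}
For every string $c$ we have $\pi^*X_c=Y_c$.
\end{prop}

\begin{proof}
Write $y_m\U_+=f_mh_m^+\U_+$ and $\U_-x_m=\U_-h_m^-f_m^{-1}$ with $h_m^\pm\in\T$. Then $h_m^-h_m^+=h_m$ and $h_0^+=1$, and $\tau$ is the class of $(h_N^-)^{-1}$.

Let $m$ be a node of level $j$. If $\sigma_m=-1$, then $h^-_m=h^-_{m-1}$. Compatibility says that
\[
(h^+_{m-1})^{-1}e_{-j}(q_m)\,h^+_m=e_{-j}\bigl(q_m(h^+_{m-1})^{\alpha_j}\bigr)\,\rho_m^{\alpha_j^\vee}
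\]
has lower left entry $1$ as an element of $\SL_2$, that is, $q_m^{-1}=\rho_m(h_{m-1}^+)^{\alpha_j}$. If $\sigma_m=1$, then $h^+_m=h^+_{m-1}$. Compatibility says that $h^-_me_j(-q_m)(h^-_{m-1})^{-1}$ has upper right entry $-1$, that is, $q_m^{-1}=\rho_m(h_{m-1}^-)^{\alpha_j}$.

Put $\eta_m=(h_m^+)^{\alpha_i}$, so that $(h_m^-)^{\alpha_i}=\Delta_i(g_m)^2/(P_m\eta_m)$. Substituting, we get in all cases
\[
q_k^{-\sigma_k}=Y^{\mathrm L}A_c/\eta_k,\qquad \eta_{l-1}/\eta_k=Y^{\mathrm M},\qquad q_l^{\sigma_l}=Y^{\mathrm R}\eta_{l-1}/A_c.\qedhere
\]
\end{proof}

\subsection{The Exchange Relation}

The next proposition is the heart of the proof.

\begin{prop}\label{key}
Let $c$ be a closed string with right node $l$, and put $Q=S_{l-1}[A_a^{-1}:a<l,\ a\neq c]$. Then $Y_c=(M_c/A_l)^{\sigma_l}$ for a Laurent monomial $M_c$ in the $A_a$ with $a<l$ and $a\neq c$, and
\begin{equation}\label{exchange}
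A_l+M_c\in A_c\,(z_l+Q).
\end{equation}
\end{prop}

\begin{proof}
The first claim holds with $M_c=(Y^{\mathrm L}Y^{\mathrm M})^{-1}$ if $\sigma_l=-1$, and with $M_c=Y^{\mathrm L}Y^{\mathrm M}P_{l-1}$ if $\sigma_l=1$.

For $k\leq m<l$ write $\Phi_i(g_m)=\left(\begin{smallmatrix}A_c&E_m\\F_m&*\end{smallmatrix}\right)$, and compute in $Q$ modulo $A_c$. By Lemma \ref{block}(3),
\[
E_mF_m\equiv-P_m.
\]
Since $P_m$ is a unit of $Q$, both $E_m$ and $F_m$ are invertible modulo $A_c$. Now we walk along the string, using Lemma \ref{block}(1) and (2).
\begin{itemize}
\item At the left node, $E_k=-A_{k^-}$ if $\sigma_k=-1$, and $F_k=A_{k^-}$ if $\sigma_k=1$. Either way, $Y^{\mathrm L}\equiv-1/E_k$.
\item For $k<m<l$, we have $E_m=E_{m-1}$ if $\sigma_m=1$. If $\sigma_m=-1$, then $F_m=F_{m-1}$, so $P_{m-1}/P_m\equiv E_{m-1}/E_m$. Hence $Y^{\mathrm M}\equiv E_k/E_{l-1}$.
\end{itemize}
Thus $Y^{\mathrm L}Y^{\mathrm M}\equiv-1/E_{l-1}$. If $\sigma_l=-1$, then $M_c\equiv-E_{l-1}$ and $A_l=z_lA_c+E_{l-1}$. If $\sigma_l=1$, then $M_c\equiv F_{l-1}$ and $A_l=z_lA_c-F_{l-1}$. Both give \eqref{exchange}.
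\end{proof}

\begin{exmp}
Take $\G=\SL_3$, levels $(1,2,2,1)$, and signs $(1,1,-1,-1)$. At $t=1$ we have $A_1=z_1$, $A_2=z_2$, $A_3=z_2z_3-z_1$, and $A_4=z_1z_4-z_3$. For $c=1$, relation \eqref{exchange} reads
\[
A_4+A_3/A_2=A_1\,(z_4-1/A_2).
\]
\end{exmp}

\subsection{The Coordinate Rings}

\begin{lem}\label{coprime}
The $A_a$ are pairwise coprime in $S$.
\end{lem}

\begin{proof}
Suppose that a prime $\xi$ divides at least two of them, and let $c<l$ be the two smallest such labels. The $A_{-j}$ are units, so $c>0$. Since $\xi$ divides $A_c$, it does not involve $z_l$. So it divides $A_{l^-}$, the coefficient of $z_l$ in $A_l$. This forces $l^-=c$, and $c$ is closed with right node $l$. The local ring $S_{(\xi)}$ contains $Q$, and \eqref{exchange} puts the unit $M_c$ in its maximal ideal. This is a contradiction.
\end{proof}

For a closed string $c$, let $A'_c$ be the mutated variable and $L_c$ the Laurent ring of the seed $\mu_c\s$.

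\begin{lem}\label{adjacent}
We have $L\cap L_c=S[A_a^{-1}:a\neq c]$.
\end{lem}

\begin{proof}
Let $L^\circ=\mathbb{C}[A_a^{\pm1}:a\neq c]$. Since $A_cA'_c\in L^\circ$, comparing coefficients of powers of $A_c$ gives $L\cap L_c=L^\circ[A_c,A_c']$. By Lemma \ref{rows} and Proposition \ref{key}, up to a unit of $L^\circ$ the variable $A'_c$ equals $(A_l+M_c)/A_c$, which lies in $z_l+Q$. This proves the inclusion $\subset$.

For the other inclusion, we show by induction on $m$ that $z_m\in L^\circ[A_c,A'_c]$. For $m=l$ this follows from the same formula. For $m\neq l$ it follows from \eqref{triangular}, because $m^-\neq c$.
\end{proof}

\begin{thm}\label{thm A}
$\mathcal{O}(\csc)=\up(\mathscr{A}_\s)$.
\end{thm}

\begin{proof}
By Lemma \ref{rows} and Proposition \ref{key}, the last nonzero entry in the row of $\epsilon$ of a closed string is in the column of its right node. These columns are distinct, so the unfrozen rows are linearly independent. By (C1) and Lemma \ref{adjacent},
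\[
\up(\mathscr{A}_\s)=S[A_a^{-1}:\text{all }a]\ \cap\bigcap_{c\text{ closed}}S[A_a^{-1}:a\neq c].
\]
Write an element of this ring in lowest terms. Each prime factor of its denominator divides some $A_c$. If $c$ were closed, that prime would also divide some $A_a$ with $a\neq c$, against Lemma \ref{coprime}. So the intersection is $S[A_a^{-1}:a\text{ open}]$, which is $\mathcal{O}(\csc)$ by Proposition \ref{coordinates}.
\end{proof}

\begin{thm}\label{thm X}
The relation $\pi^*X_c=\prod_aA_a^{\epsilon_{ca}+\nu_{ca}}$ holds in every seed mutation equivalent to $\s$, and $\mathcal{O}(\cad)=\up(\mathscr{X}_\s)$.
\end{thm}

\begin{proof}
The relation holds in $\s$ by Lemma \ref{rows} and Proposition \ref{ensemble}, and it persists under mutation by (C2).

Let $K$ be the function field of $\csc$, and identify that of $\cad$ with $K^\Z$. In every seed, the $X_c$ generate $K^\Z$ and are Laurent monomials in the $A_a$. So $\mathbb{C}[A^{\pm1}]$ is a free $\mathbb{C}[X^{\pm1}]$-module with a basis of monomials containing $1$, and therefore $\mathbb{C}[A^{\pm1}]\cap K^\Z=\mathbb{C}[X^{\pm1}]$. Intersecting over all seeds, we get
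\[
\up(\mathscr{X}_\s)=\up(\mathscr{A}_\s)\cap K^\Z=\mathcal{O}(\csc)^\Z=\mathcal{O}(\cad).\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Flips, Reflections, and Braid Moves}\label{moves}

This section proves Theorem \ref{main2}. It was not used above.

\subsection{Changing the Words}

For a braid relation of length $m$, (K3) gives an automorphism $z\mapsto z'$ of $\mathbb{A}^m$ with
\[
\beta_i(z_1)\beta_j(z_2)\cdots=\beta_j(z'_1)\beta_i(z'_2)\cdots.
\]
This is a \emph{braid move}. It replaces a chain of flags by the unique chain for the other word with the same ends, and it identifies the corresponding cells. These identifications are consistent.

\begin{lem}\label{loops}
A sequence of braid moves from a word $(i_1,\dots,i_p)$ to itself fixes every chain.
\end{lem}

\begin{proof}
Up to the action of $\G$, a chain in $\G/\B_+$ has the form $(y_k\B_+)$ with $y_k=\beta_{i_1}(z_1)\cdots\beta_{i_k}(z_k)$. A braid move in the coordinates $z$ is also a braid move of the chain $(y_k\B_-)$. Suppose that the sequence fixes the $k$th flag of every chain in both flag varieties, as it does for $k=p$. Then it fixes $y_k\T$, and hence it fixes $y_{k-1}\B_+=y_k\overline s_{i_k}^{\,-1}\B_+$. By symmetry it also fixes the $(k-1)$th flag of every chain in $\G/\B_-$. Descending induction on $k$ finishes the proof.
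\end{proof}

\subsection{Flips and Reflections}

By (C3), a seed is determined by its variables, its multipliers, and its $2$-form $\Omega$. For the seed of a triangulation, a node $k$ of level $i$ contributes to $\Omega$ the term
\begin{equation}\label{form}
\sigma_k\D_i\dlog\rho_k\wedge\dlog h_{k-1}^{\alpha_i}=\tfrac12\sigma_k\D_i\dlog h_k^{\alpha_i}\wedge\dlog h_{k-1}^{\alpha_i}.
\end{equation}

Call two seeds \emph{similar} if they have the same $2$-form, their frozen variables generate the same group $\Lambda$, and their unfrozen variables agree modulo $\Lambda$, with equal multipliers. For unfrozen $c$, similar seeds have the same vector field $A_c\,\partial/\partial A_c$. Contracting it with $\Omega$ shows that they have the same monomial $\prod_aA_a^{\epsilon_{ca}}$. Hence similar seeds remain similar after mutation at $c$.

A \emph{flip} interchanges two neighboring triangles of opposite signs.

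\begin{lem}\label{flip}
If the two triangles have different levels, a flip does not change the seed. If both have level $i$, the new seed is similar to the mutation at the string between their nodes, and it equals that mutation if $\C_{ji}\leq0$ for all $j>r$.
\end{lem}

\begin{proof}
Let the triangles be $k$ and $k+1$, of levels $i$ and $j$. If $i\neq j$, the variables do not change, by Lemma \ref{block}(2). By \eqref{form}, the $2$-form changes by $\sigma_k(\D_i\C_{ji}-\D_j\C_{ij})\dlog\rho_k\wedge\dlog\rho_{k+1}=0$.

If $i=j$, only $A_k$ changes, say to $A_k^*$. Let $\Phi_i(g_{k-1})=\left(\begin{smallmatrix}A&E\\F&H\end{smallmatrix}\right)$, with determinant $P$, and let $z$ and $z'$ be the bottom and top coordinates of the two triangles. By Lemma \ref{block}(1),
\[
A_kA_k^*=(zA-F)(z'A+E)=A\,(zz'A-z'F+zE-H)+P=A_{k^-}A_{k+1}+P.
\]
Put $y=A_{k^-}A_{k+1}/P$, so that $Y_k=y^{\sigma_k}$. It follows that $A'_k=A^*_k\prod_{j>r}A_{-j}^{[\C_{ji}]_+}$. The two nodes contribute $\sigma_k\D_i\dlog(A_k^2/P)\wedge\dlog y$ to $\Omega$ before the flip, and $-\sigma_k\D_i\dlog(A_k^{*2}/P)\wedge\dlog y$ after it. These agree because $A_kA_k^*/P=1+y$.
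\end{proof}

The seed of a triangulation depends only on the levels, the signs, and the \emph{torus factors} $h_0,\dots,h_N$. For $w$ in the Weyl group we write $w(t)=\overline wt\overline w^{-1}$.

\begin{lem}\label{rotation}
Suppose that all signs are $-1$ and that $(i_1,\dots,i_N)$ is reduced. Put $u_a=s_{i_1}\cdots s_{i_a}$. Then $\s$ is mutation equivalent to a seed similar to the one with levels $i_N,\dots,i_1$, all signs $1$, and torus factors
\[
[\overline u_N^{-1}g_N]_0=u_N^{-1}(t),\quad[\overline u_{N-1}^{-1}g_N]_0,\quad\dots,\quad[\overline u_1^{-1}g_N]_0,\quad[g_N]_0.
\]
\end{lem}

\begin{proof}
We have $t\beta_i(z)=\beta_i(t^{\alpha_i}z)\,s_i(t)$. So after a change of coordinates we may reverse the sign of the first triangle and replace $g_0$ by $s_{i_1}(t)$, keeping $g_1,\dots,g_N$. This \emph{reflection} preserves the group generated by the frozen variables. It preserves \eqref{form} because $s_i(t)^{\alpha_i}=t^{-\alpha_i}$. Hence it produces a similar seed.

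Now flip the reflected triangle to the right, past all triangles of sign $-1$, and repeat with the new first triangle. By Lemma \ref{flip}, up to similarity this costs one mutation for each pair of triangles of equal level. After $N$ rounds the levels and signs are as claimed, and
\[
g_N=\beta_{i_1}(*)\cdots\beta_{i_N}(*)\,u_N^{-1}(t).
\]
The new $g_{N-a}$ is obtained by deleting the first $a$ factors, whose product lies in $\overline u_a\U_-$ by (K3).
\end{proof}

\subsection{Braid Moves as Mutation Sequences}

The two sides of a braid relation share a subword of length $m-1$. We apply Lemma \ref{rotation} to all of one side and to the shared subword of the other, and we show that the results coincide.

\begin{prop}\label{braid}
A braid move on $m$ consecutive triangles of the same sign changes the seed by $\binom{m-1}{2}$ mutations and a relabeling of unfrozen vertices.
\end{prop}

\begin{proof}
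Consider a block of consecutive triangles. Mutation at a string with both nodes in the block involves only strings that meet the block, and changes only the block's contribution to $\epsilon$. The variables of these strings are pulled back from the cell of the block, by the dominant rational map that forgets the other flags. So we may assume that $N=m$.

We may also assume that all signs are $-1$. Indeed, the anti-automorphism of $\G$ that fixes $\T$ and exchanges $e_i(q)$ with $e_{-i}(-q)$ fixes every $\beta_i(z)$ and every $\Delta_j$. So reversing all signs keeps the variables and replaces $\epsilon$ by $-\epsilon$.

Write the two words as $(i,\mathbf u)$ and $(\mathbf u,i')$, where $\mathbf u=(j,i,j,\dots)$ has length $m-1$. Their seeds $\s$ and $\s'$ are built from the same $t$ and the same $g=g_m$, so they have the same frozen variables. Let $u_a$ be the product of the first $a$ letters of $\mathbf u$, and let $u=u_{m-1}$. Then $s_iu=us_{i'}$, $u\alpha_{i'}=\alpha_i$, and $\D_{i'}=\D_i$. Put $\theta_a=[\overline u_a^{-1}g]_0$. Let $\mathbf e$ be the seed whose levels are $\mathbf u$ reversed, with all signs $1$ and torus factors $\theta_{m-1},\dots,\theta_0$.

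\smallskip
\emph{Step 1: two mutation sequences.} Lemma \ref{rotation} mutates $\s'$ to a seed $\mathbf t'$. It is similar to the seed obtained from $\mathbf e$ by attaching on the left a triangle of level $i'$ and sign $1$, with torus factors $(s_iu)^{-1}(t)$ and $\theta_{m-1}$.

Next apply Lemma \ref{rotation} to the block $\mathbf u$ of $(i,\mathbf u)$. We have $g_1\in xh_1\U_+$ with $x=e_{-i}(*)$. The element $h_1^{-1}x^{-1}t$ moves diagonal $1$ to $(\U_-h_1,\U_+)$. So in the cell of the block, $t$ is replaced by $h_1$ and $g\U_+$ by $x^{-1}g\U_+$. The word $(i,\mathbf u)$ is reduced, so $\overline u_a^{-1}x\overline u_a\in\U_-$ and $[\overline u_a^{-1}x^{-1}g]_0=\theta_a$. Thus the lemma mutates the block to a seed similar to $\mathbf e$, and it gives $\theta_{m-1}=u^{-1}(h_1)$. Let $\mathbf t$ be the result of these mutations on $\s$. It still contains $A_1$.

\smallskip
\emph{Step 2: comparison.} Each of the $2$-forms of $\mathbf t$ and $\mathbf t'$ is that of $\mathbf e$ plus one term \eqref{form}. The two extra terms agree, because the signs are opposite and
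\[
\theta_{m-1}^{\alpha_{i'}}=h_1^{\alpha_i},\qquad\bigl((s_iu)^{-1}(t)\bigr)^{\alpha_{i'}}=t^{-\alpha_i}.
\]
For $m=2$ all vertices are frozen and we are done. Let $m>2$, and let $\Lambda$ be the group generated by the frozen variables. The unfrozen string that starts in the attached triangle has variable $\theta_{m-1}^{\omega_{i'}}=h_1^{u\omega_{i'}}=t^{u\omega_{i'}}\rho_1\in\Lambda A_1$. So we can match the unfrozen vertices of $\mathbf t$ and $\mathbf t'$, preserving multipliers, in such a way that the ratios $\gamma_c=A_c(\mathbf t')/A_c(\mathbf t)$ satisfy
\[
\gamma_1\in\Lambda,\qquad\gamma_c\in\Lambda A_1^{\mathbb{Z}}\quad(c\neq1).
\]

\emph{Step 3: the ratios are $1$.} When all signs are $-1$, a closed string has $Y_c=A_lP_k/(A_{k^-}P_{l-1})$, in which the levels without nodes cancel. So all unfrozen variables of $\mathbf t$ and $\mathbf t'$ lie in $\mathbb{C}(t^{\omega_i},t^{\omega_j},z_1,\dots,z_m)$. Hence the only frozen variables in $\gamma_c$ are the four of levels $i$ and $j$.

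Attach triangles of levels $i$ and $j$ to both ends of the trapezoid, so that these four become unfrozen. Then $\mathbf t$ and $\mathbf t'$ extend to two seeds of the larger cell. By Theorem \ref{thm A}, both have its coordinate ring as their upper cluster algebra. By (C4), applied to $A_1(\mathbf t')=\gamma_1A_1(\mathbf t)$ and to $A_1(\mathbf t)=\gamma_1^{-1}A_1(\mathbf t')$, both $\gamma_1$ and $\gamma_1^{-1}$ have non-negative exponents. So $\gamma_1=1$. Now $A_1$ is also a common unfrozen variable, and the same argument gives $\gamma_c=1$ for all $c$. Therefore $\mathbf t=\mathbf t'$.

The number of mutations used is the number of pairs of equal letters in $(\mathbf u,i')$ plus the number in $\mathbf u$. This is $\binom{m-1}{2}$, that is, $0,1,3,10$ for $m=2,3,4,6$.
\end{proof}

\begin{thm}\label{independence}
If $\C_{ji}\leq0$ for all $j>r\geq i$, then the seeds of any two triangulations for $(b,d)$ are mutation equivalent, and the same mutations relate their cluster Poisson coordinates. In general, each seed is mutation equivalent to a seed similar to the other.
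\end{thm}

\begin{proof}
Flips produce all shuffles of two given words, and braid moves connect all words. So the claims on seeds follow from Lemma \ref{flip} and Proposition \ref{braid}. The matrix $\nu$ of Lemma \ref{rows} does not depend on the triangulation, so the claim on Poisson coordinates follows from Theorem \ref{thm X}.
\end{proof}

\begin{rmk}
The sign condition is vacuous for invertible Cartan matrices, and a singular one always has an extension that satisfies it. It cannot be dropped. For $b=d=s_i$ there is a single unfrozen vertex, and the proof of Lemma \ref{flip} shows that the flip differs from the mutation if some $\C_{ji}$ with $j>r$ is positive. Theorem \ref{main} needs no such condition.
\end{rmk}

\appendix
\section{Standard Facts}

\subsection{Kac-Peterson Groups}\label{app groups}

We use the conventions of \cite{Wi,SW}; a general reference is \cite{Ku}. A symmetrizable $r\times r$ generalized Cartan matrix of corank $\tilde r-r$ is extended to an invertible $\tilde r\times\tilde r$ integer matrix $\C$, with positive integers $\D_i$ such that $\D_j\C_{ij}=\D_i\C_{ji}$. The torus $\T$ of the simply connected Kac-Peterson group $\G$ has a basis of characters $\omega_1,\dots,\omega_{\tilde r}$, with dual basis $\alpha_1^\vee,\dots,\alpha_{\tilde r}^\vee$. Put $\alpha_j=\sum_i\C_{ij}\omega_i$; for $j\leq r$ these are the simple roots. The common kernel $\Z$ of $\alpha_1,\dots,\alpha_{\tilde r}$ is finite and central, and $\G_{\mathrm{ad}}=\G/\Z$.

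\begin{itemize}
\item[(K1)] We have $\U_-\cap\B_+=\{1\}$. An element $g$ lies in $\U_-\T\U_+$ if and only if all $\Delta_j(g)$ are nonzero. Its torus factor $[g]_0$ then satisfies $[g]_0^{\omega_j}=\Delta_j(g)$. (On a Birkhoff cell $\B_-w\B_+$, the function $\Delta_j$ vanishes unless $w\omega_j=\omega_j$.)
\item[(K2)] We have $\B_+s_i\B_+=\bigsqcup_{z}\beta_i(z)\B_+$ and $\U_+\overline s_i\U_+=\bigsqcup_z\beta_i(z)\U_+$. Likewise $\B_-s_i\B_-=\bigsqcup_z\B_-\beta_i(z)$ and $\U_-\overline s_i\U_-=\bigsqcup_z\U_-\beta_i(z)$.
\item[(K3)] For a reduced word $(i_1,\dots,i_m)$ of $w$, the element $\overline w=\overline s_{i_1}\cdots\overline s_{i_m}$ depends only on $w$. The map $z\mapsto\beta_{i_1}(z_1)\cdots\beta_{i_m}(z_m)$ is an isomorphism from $\mathbb{A}^m$ onto $\U_+\overline w\cap\overline w\U_-$.
\end{itemize}

\subsection{Cluster Algebras}

A seed $\s$ has a finite set of vertices, some of them frozen, with algebraically independent variables $A_a$, multipliers $d_a$, and a rational matrix $\epsilon$ such that $d_a\epsilon_{ac}=-d_c\epsilon_{ca}$. The entry $\epsilon_{ac}$ is an integer unless $a$ and $c$ are both frozen. Put $[x]_+=\max(x,0)$.

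The mutation $\mu_c$ at an unfrozen vertex $c$ negates row and column $c$ of $\epsilon$. It adds $[\epsilon_{ac}]_+[\epsilon_{ce}]_+-[-\epsilon_{ac}]_+[-\epsilon_{ce}]_+$ to every other entry $\epsilon_{ae}$. It changes the variable $A_c$ and the Poisson coordinates by
\[
A'_c=A_c^{-1}\Bigl(\prod_aA_a^{[\epsilon_{ca}]_+}+\prod_aA_a^{[-\epsilon_{ca}]_+}\Bigr),\qquad
X'_c=X_c^{-1},\qquad X'_a=X_aX_c^{[\epsilon_{ac}]_+}(1+X_c)^{-\epsilon_{ac}}\quad(a\neq c).
\]
The algebras $\up(\mathscr{A}_\s)$ and $\up(\mathscr{X}_\s)$ are the intersections of the Laurent rings $\mathbb{C}[A^{\pm1}]$ and $\mathbb{C}[X^{\pm1}]$, respectively, over all seeds mutation equivalent to $\s$.

\begin{itemize}
\item[(C1)] If the unfrozen rows of $\epsilon$ are linearly independent, then $\up(\mathscr{A}_\s)$ is the intersection of the Laurent rings of $\s$ and of the adjacent seeds $\mu_c\s$ \cite[Corollary 1.9]{BFZ}. The rank condition is preserved by mutation \cite[Lemma 3.2]{BFZ}.
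\item[(C2)] The monomials $\prod_aA_a^{\epsilon_{ca}}$ mutate by the same rule as the $X_c$, as one checks by substitution \cite{FG09}. This remains true if those with frozen $c$ are multiplied by fixed monomials in frozen variables.
\item[(C3)] The $2$-form $\Omega=\sum_{a,c}d_a\epsilon_{ac}\dlog A_a\wedge\dlog A_c$ is invariant under mutation \cite{FG09}. Together with the variables and multipliers, it determines $\epsilon$.
\item[(C4)] Every cluster variable lies in $\up(\mathscr{A}_\s)$ \cite[Theorem 3.1]{FZ02}. Under the rank condition, a Laurent monomial in the variables of a seed that lies in $\up(\mathscr{A}_\s)$ has a non-negative exponent at each unfrozen $c$. (Otherwise it has the exchange binomial in its denominator after mutation at $c$.)
\end{itemize}
Facts (K3), (C3), and (C4) are used only in Section \ref{moves}.

\end{document}
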